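\documentclass[onecolumn,12pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\M}{\mathcal M}

\begin{document}
\title{Full Degrees of Freedom of Cache-Aided Cellular Networks with One Third of the Library}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the per-user degrees of freedom (DoF) of the grid cellular network of Cao and Tao, in which every user hears four base stations (BSs) and every BS caches a fraction $\mu$ of the library. We show that the interference-free value $d=1$ is achievable in a large network if and only if $\mu\ge\frac13$. The scheme uses a coded placement that needs no channel knowledge and lets the BSs neutralize all interference. At the smallest feasible cache size $\mu=\frac14$, the DoF is exactly $\frac47$ and needs no coding. Both converses hold for arbitrary placements. Our achievable DoF exceeds that of Cao and Tao at every $\mu<1$. For uncoded placement, we improve their bound for small and large caches, prove that $d<1$ whenever $\mu<1$, and show that their value $\frac67$ at $\mu=\frac12$ cannot be attained with their placement. The exact DoF for $\frac14<\mu<\frac13$ remains open.
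\end{abstract}

\section{Introduction}
Caches at the transmitters of a wireless network can be used to manage interference. Maddah-Ali and Niesen \cite{MN} showed this for the three-user interference channel, where replicated content permits zero-forcing and split content permits interference alignment. Larger fully connected networks are treated in \cite{XTL,NMA,HND,STS}. For partial connectivity, the work \cite{XTZ} studies linear networks, and \cite{NMAcell} studies hexagonal networks with one-shot linear delivery. Several of these models allow coded placement \cite{MN,STS,XTZ}, but their cooperation gains come from replication. MDS-coded transmitter caches are used in \cite{CTS} to avoid interference without channel knowledge.

The closest work is that of Cao and Tao \cite{CT}, who introduced the network considered here. Using uncoded placement, they state in \cite[Theorem 1]{CT} that the per-user DoF satisfies
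\begin{equation}\label{ct}
1/d\le\begin{cases}\frac{17}{6}-\frac{10}{3}\mu,&\mu\in[\frac14,\frac12),\\[2pt] \frac43-\frac13\mu,&\mu\in[\frac12,1].\end{cases}
\end{equation}
Their upper bound on the per-user DoF is specific to their placement, and equals $\frac47$ at $\mu=\frac14$. We know of no later improvement for this network.

In this paper we optimize over all placements, and treat the uncoded class separately. Our results are the following.

$\bullet$ \emph{Achievable DoF}: We prove $1/d\le\max\{4-9\mu,1\}$. Each file is encoded into polynomials, one per BS, whose variables stand for the channel coefficients. The polynomials satisfy one linear identity per cell. During delivery, the BSs evaluate them at the true channel everywhere except in the cell of the intended user. The signal then vanishes at all other users, while each BS stores only about a third of the file.

$\bullet$ \emph{Converse}: For arbitrary placements, including coding across files, we show that $d\le\frac47$ at $\mu=\frac14$ and $d<1$ for all $\mu<\frac13$. This determines the DoF on $\{\frac14\}\cup[\frac13,1]$ and the exact cache size needed for full DoF. On $(\frac14,\frac13)$ we obtain only bounds, and we show that memory sharing between the two endpoints is not optimal.

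$\bullet$ \emph{Uncoded placement}: Within the class considered in \cite{CT}, we improve \eqref{ct} for $\mu<\frac{11}{29}$ and for $\frac{11}{14}<\mu<1$. We prove that full DoF requires coding whenever $\mu<1$. We also prove that the placement of \cite{CT} gives at most $\frac56$ at $\mu=\frac12$, which contradicts the value $\frac67$ claimed for it.

Section II describes the model. Sections III and IV give the achievability and converse results, and Section V concludes. The longer proofs are in the appendices.

Notations: $[n]=\{1,\dots,n\}$ and $(x)^+=\max\{x,0\}$. A set used as a subscript denotes the corresponding tuple. Logarithms are binary.

\section{System Model}
\subsection{Cellular Network Model}
Let $m$ be even. The users form the set $\Psi=[m]^2$ and the BSs form the set $\Phi=\{0,\dots,m\}^2$. User $u=(i,j)$ hears the four BSs in $\M_u=\{i-1,i\}\times\{j-1,j\}$ and receives
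\[
Y_u(t)=\sum_{b\in\M_u}h_{u,b}(t)X_b(t)+N_u(t).
\]
The noise is i.i.d.\ $\mathcal{CN}(0,1)$, and each BS has average power at most $P$. The channel coefficients are i.i.d.\ over links and time, and are known to all nodes during delivery. They have a bounded density and a finite second moment, as in Rayleigh fading. Our schemes need only the existence of a density.

The \emph{color} of a user or BS is the pair of parities of its coordinates. A user hears one BS of each color, and a BS reaches at most one user of each color.

\subsection{Cache Model}
The library $W=(W_1,\dots,W_L)$ consists of $L\ge m^2$ independent uniform files of $F$ bits. BS $b$ stores a function $\Omega_b$ of the library of at most $\mu LF$ bits, where $\mu\in[\frac14,1]$. This function depends on neither the demands nor the channel realization. The placement is \emph{uncoded} if each $\Omega_b$ is a subset of the library bits.

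User $u$ then requests a file $W_{r_u}$. Each BS sends $T$ symbols determined by its cache, the demands and the channel. The rate $F/T$ is achievable if the error probability vanishes as $F\to\infty$ for every demand vector. As in \cite{CT}, demands may repeat.

The placement of \cite{CT} for $\mu\in[\frac12,1]$ is as follows. Each of the six pairs of colors is assigned a subfile of $(1-\mu)F/3$ bits of every file, stored at the BSs of those two colors. The rest of the file is stored everywhere.

\subsection{Performance Metric}
Let $C(\mu,P)$ be the supremum of the achievable rates, and put
\[
d_m(\mu)=\limsup_{P\to\infty}\frac{C(\mu,P)}{\log P},\qquad d(\mu)=\limsup_{m\to\infty}d_m(\mu).
\]
We write $d_{\rm unc}$ when only uncoded placements are allowed, and $d_{\rm CT}$ when the placement of \cite{CT} is imposed. Our achievability results hold for every even $m$. Convex combinations of achievable points $(\mu,1/d)$ are achievable by memory sharing, that is, by splitting the files between schemes.

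\section{Achievable DoF}
\begin{theorem}\label{main}
The per-user DoF satisfies
\begin{equation}\label{ach}
1/d\le\begin{cases}4-9\mu,&\mu\in[\frac14,\frac13),\\ 1,&\mu\in[\frac13,1].\end{cases}
\end{equation}
The inequality is strict for $\frac14<\mu<\frac13$.
\end{theorem}

\begin{theorem}\label{unc}
The reciprocal $1/d_{\rm unc}$ is at most the lower convex envelope of the points $(\frac14,\frac74)$, $(1,1)$ and
\begin{equation}\label{dyadic}
\Big(1-\frac{k}{2^{k+1}-2},\ 1+\frac1{2^{k+1}-2}\Big),\qquad k=1,2,\dots
\end{equation}
\end{theorem}

\begin{remark}
As $\mu\to1$, Theorem \ref{unc} gives $1/d_{\rm unc}-1\le(1+o(1))(1-\mu)/\log\frac1{1-\mu}$. The loss is thus of smaller order than in \eqref{ct}, even without coding.
\end{remark}

We describe the schemes without noise. In a \emph{$(D,S,T)$ block scheme}, a block of each file consists of $D$ complex symbols, and each BS stores at most $S$ fixed integer linear combinations of them. For $T$ channel uses, the BSs send linear combinations of what they store, with coefficients depending on the demands and the current channel. Almost surely, each user must be able to recover its block by a linear map of its noiseless outputs.

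\begin{lemma}\label{block}
A $(D,S,T)$ block scheme gives $d_m(\mu)\ge D/T$ for every $\mu>S/D$. If every stored combination is a single symbol, this holds at $\mu=S/D$ with uncoded placement.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:block}.
\end{IEEEproof}

We will also use \emph{interpolation}. If $f_1,\dots,f_T$ are linearly independent polynomials, then $\det[f_i(p_t)]$ is a nonzero polynomial in the points $p_1,\dots,p_T$. Our points consist of the channel at time $t$ and some auxiliary variables. We fix generic values of the auxiliary variables for each $t$ in advance, so that the determinant is nonzero almost surely. A received polynomial lying in a known space of dimension $T$ is therefore determined by $T$ channel uses.

\subsection{$\mu=\frac14$ (Interference Alignment)}
We apply the X-network scheme of Cadambe and Jafar \cite{CJ}, with color classes in the role of receivers. Let $E=3m^2$. A block consists of four subfiles of $n^E$ symbols, each stored at the BSs of one color. For each color $c$, take an auxiliary variable $\xi_c$ and define
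\[
\mathcal V_c(n)=\Big\{\xi_c\prod h_{v,b}^{e_{v,b}}:\ 0\le e_{v,b}<n\Big\},
\]
where the product runs over the $E$ links of the users whose color is not $c$. Each BS sends the subfile requested by its neighbor of color $c$ along the monomials in $\mathcal V_c(n)$.

Consider a user $u$ of color $c$. Everything that the BSs in $\M_u$ send along $\mathcal V_c(n)$ is meant for $u$. It arrives along the monomials in $h_{u,b}\mathcal V_c(n)$, $b\in\M_u$. These $4n^E$ monomials are distinct, because no $h_{u,b}$ occurs in $\mathcal V_c(n)$. All other signals arrive within the three sets $\mathcal V_{c'}(n+1)$, $c'\ne c$, which do not involve $\xi_c$. Interpolation gives an uncoded $(4n^E,\,n^E,\,4n^E+3(n+1)^E)$ block scheme. Letting $n\to\infty$ yields the point $(\frac14,\frac74)$.

\subsection{$\mu=\frac13$ (Coded Interference Neutralization)}\label{sec:coded}
Attach an indeterminate $z_{v,b}$ to each of the $E=4m^2$ links. For a vector $c=(c_b)_{b\in\Phi}$, the \emph{check at user $v$} is the equation
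\begin{equation}\label{check}
\sum_{b\in\M_v}z_{v,b}\,c_b=0 .
\end{equation}

\begin{lemma}\label{extend}
Over any field in which all $z_{v,b}$ are nonzero, arbitrary values on $\M_u$ extend to a vector satisfying the checks at all $v\neq u$.
\end{lemma}
\begin{IEEEproof}
Visit the cells in the row of $u$, moving away from $u$. Then visit the other rows, moving away from that row and going from left to right within each. Every visited cell has a corner with no value yet, which can be chosen to satisfy its check.
\end{IEEEproof}

Let $\mathcal C$ be the space of vectors over $\mathbb Q(z)$ that satisfy all checks. By Lemma \ref{extend}, its restriction to each $\M_u$ has dimension three. So for each $u$, some $3\times3$ minor of the restrictions of three vectors of $\mathcal C$ is a nonzero polynomial function of those vectors. The field is infinite, so these finitely many minors can be made nonzero together. Clearing denominators gives $g^1,g^2,g^3\in\mathcal C\cap\mathbb Z[z]^\Phi$ whose restrictions to every $\M_u$ are linearly independent.

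\emph{Placement.} Regard a block of $3n^E$ symbols as the coefficients of three polynomials $w_1,w_2,w_3$, of degree less than $n$ in each variable. BS $b$ stores the coefficients of
\[
c_b(z)=g^1_b(z)w_1(z)+g^2_b(z)w_2(z)+g^3_b(z)w_3(z).
\]
These are at most $(n+n_0)^E$ integer combinations of the symbols, where $n_0$ bounds the degrees of the $g_b^i$. The polynomials $c_b$ satisfy \eqref{check} identically.

\emph{Delivery.} Let $c^u$ be the encoding of the block requested by $u$. Let $h^{[u]}$ be the channel vector with its four entries $h_{u,b}$ replaced by auxiliary variables. BS $b$ sends
\[
X_b=\sum_{u\in\Psi}c^u_b\big(h^{[u]}\big).
\]
For $v\ne u$, the vector $h^{[u]}$ contains the true coefficients of user $v$. Hence \eqref{check} gives $\sum_{b\in\M_v}h_{v,b}c_b^u(h^{[u]})=0$. All interference vanishes, and user $u$ receives
\begin{equation}\label{rx}
\sum_{b\in\M_u}h_{u,b}\,c^u_b\big(h^{[u]}\big).
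\end{equation}

\emph{Decodability.} Suppose that \eqref{rx} is the zero polynomial. The variables $h_{u,b}$ do not occur in $h^{[u]}$, so $c^u_b=0$ for all $b\in\M_u$. By the choice of the $g^i$, this forces $w_1=w_2=w_3=0$. Thus the linear map from the block to the polynomial \eqref{rx} is injective. Its image has dimension $3n^E$, so $3n^E$ channel uses suffice.

We have obtained a $(3n^E,(n+n_0)^E,3n^E)$ block scheme, and so $d_m(\mu)=1$ for all $\mu>\frac13$. Memory sharing between $(\frac14,\frac74)$ and $(\frac13+\epsilon,1)$, with $\epsilon\to0$, proves \eqref{ach}, including the case $\mu=\frac13$. Strictness is proved in Appendix \ref{app:strict}.

\begin{remark}
Signaling along channel monomials, so that the channel acts on the data as polynomial multiplication, is the idea behind aligned interference neutralization \cite{Gou} and the compute-and-forward scheme of \cite{NW}. What we add is to perform the neutralization symbolically in the caches, and to select the recipient afterwards by a substitution. One stored polynomial then serves every possible recipient.
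\end{remark}

\subsection{Large $\mu$ (Uncoded BS Cooperation)}
The point $(1,1)$ is achieved by zero-forcing. To obtain \eqref{dyadic}, we use successive cancellation along a chain, as in linear networks \cite{EAV}, and let chains of many lengths end at the same idle users.

Let $K=2^{k+1}-2$. Index the $K$ symbols of a block by pairs $(\ell,a)$, where $\ell\in\{2,4,\dots,2^k\}$ and $a\in\mathbb Z_\ell$. Store symbol $(\ell,a)$ in all BS rows $j\not\equiv a\pmod\ell$. Each BS stores $K-k$ symbols.

For a user in row $j$, let $p=(j-a-1)\bmod\ell$. Give symbol $(\ell,a)$ the offset $\sigma=\ell-1-p$ if $p<\ell/2$, and $\sigma=-p$ otherwise. All BS rows between user rows $j$ and $j+\sigma$ store this symbol. As $(\ell,a)$ varies, $\sigma$ takes each nonzero integer value in $[-K/2,K/2]$ exactly once.

A BS row can produce any vector of signals on an adjacent user row, because the $m\times(m+1)$ channel matrix between them is bidiagonal with nonzero entries. Let the first BS row of the chain deliver the symbol to its user and zero to the rest of row $j$. Let each later BS row cancel the signal of the preceding one on the user row between them. Interference remains only in user row $j+\sigma$, or nowhere if the chain reaches the edge of the network first.

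Use $K+1$ slots, and send this symbol in slot $j+\sigma\bmod(K+1)$. Users in row $j$ then suffer interference only in slot $j\bmod(K+1)$, and receive one symbol in each other slot. This is an uncoded $(K,K-k,K+1)$ block scheme, which completes the proof of Theorem \ref{unc}.

\subsection{Comparison with the Scheme in \cite{CT}}
The table lists the per-user DoF at four cache sizes.
\begin{center}
\begin{tabular}{|l|c|c|c|c|}\hline
$\mu$&$1/4$&$1/3$&$1/2$&$13/15$\\\hline
Stated in \cite{CT}&$1/2$&$18/31$&$6/7$&$45/47$\\\hline
Theorem \ref{unc} (uncoded)&$4/7$&$30/49$&$5/7$&$30/31$\\\hline
Theorem \ref{main}&$4/7$&$1$&$1$&$1$\\\hline
\end{tabular}
\end{center}
Theorem \ref{main} is strictly better than \eqref{ct} for every $\mu<1$. In Theorem \ref{unc}, the segment from $(\frac14,\frac74)$ to $(\frac23,\frac76)$ lies below \eqref{ct} for $\mu<\frac{11}{29}$. The point with $k=3$ lies on \eqref{ct}, and those with $k\ge4$ lie below it. This gives an improvement for $\frac{11}{14}<\mu<1$.

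Between these ranges, our uncoded scheme does not reach \eqref{ct}. However, the derivation of \eqref{ct} on all of $(\frac14,1)$ uses the point $(\frac12,\frac76)$, which Theorem \ref{uncconv} rules out for the placement of \cite{CT}. Without that point, \cite{CT} gives the segment from $(\frac14,2)$ to $(1,1)$, and Theorem \ref{unc} improves on it for every $\mu<1$.

\section{Converse}
We first reduce the channel to a deterministic one, and then bound the DoF for arbitrary and for uncoded placements.

\subsection{Deterministic Reduction}
Fix $m$ and $L$, and take codes with $F/(T\log P)\to d_m$, where first $F\to\infty$ and then $P\to\infty$. Put
\[
J=T\log P-F,\qquad\text{so that}\qquad J/F\to1/d_m-1.
\]
The same notation applies to restricted placements. We write $A\lesssim B$ for $A\le B+o(T\log P)$. All entropies are conditioned on the whole channel sequence.

In the manner of \cite{DJ}, let $\bar X_b$ be the input sequence of BS $b$ rounded to Gaussian integers, and let $\bar Y_v$ be the sequence $\sum_bh_{v,b}\bar X_b$ rounded likewise. At each time, each of these variables is a rounded linear form in $\bar X_\Phi$.

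\begin{lemma}\label{det}
The following hold for every demand vector.
\begin{enumerate}
\item[(a)] $H(W_{r_v}|\bar Y_v)\lesssim0$ and $H(\bar Y_v|W_{r_v})\lesssim J$.
\item[(b)] If the linear form of one of the variables $\bar X_b,\bar Y_v$ is almost surely in the span of the forms of some others, then its entropy given those others is $\lesssim0$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:det}.
\end{IEEEproof}
In particular, $d_m\le1$, and for $b\in\M_v$,
\begin{equation}\label{fourth}
H(\bar X_b\,|\,\bar X_{\M_v\setminus\{b\}},W_{r_v})\lesssim J .
\end{equation}

\subsection{Upper Bounds on Per-User DoF}
\begin{theorem}\label{conv}
For arbitrary placements and $\mu\in[\frac14,\frac13)$,
\[
1/d\ge1+\max\Big\{(2-7\mu)^++(3-11\mu)^++(4-15\mu)^+,\ \frac{(1-3\mu)^2}{4\mu}\Big\}.
\]
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:conv}.
\end{IEEEproof}

\begin{remark}
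Theorems \ref{main}--\ref{conv} show that $d(\frac14)=d_{\rm unc}(\frac14)=\frac47$, and that $d(\mu)=1$ if and only if $\mu\ge\frac13$.
\end{remark}

\begin{theorem}\label{uncconv}
For every $\mu<1$ we have $d_{\rm unc}(\mu)<1$. Moreover, for $\mu\in[\frac12,1]$,
\begin{equation}\label{ctconv}
1/d_{\rm CT}\ge1+\tfrac25(1-\mu).
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:uncconv}.
\end{IEEEproof}

\begin{remark}
For $\frac12\le\mu<1$, the bound \eqref{ctconv} exceeds the value $1+\frac13(1-\mu)$ in \eqref{ct}. The gap in \cite{CT} appears to lie in the decodability proof of its Appendix B. That proof checks independence separately within families of effective channels, although the families share variables.
\end{remark}

\section{Conclusion}
A large grid network can be made free of interference, in the DoF sense, exactly when each BS can store a third of the library. Uncoded placement cannot achieve this for any $\mu<1$. At $\mu=\frac14$ the optimal DoF is $\frac47$. As in \cite{CT}, the results are asymptotic and rely on very long symbol extensions. We have not determined $d$ on $(\frac14,\frac13)$ or $d_{\rm unc}$ on $(\frac14,1)$. In particular, we do not know whether some other uncoded placement attains $\frac67$ at $\mu=\frac12$.

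\appendices
\section{Proof of Lemma \ref{block}}\label{app:block}
Let $Q=\lfloor\sqrt P\rfloor$, and take the symbols from $\{x+\mathrm iy:x,y\in[Q]\}$. At each time, scale all inputs by a common positive factor so that they have modulus at most $Q$. This factor depends on the channel but not on $P$. After undoing the scaling and applying its linear map, a user sees each desired symbol in Gaussian noise, with a variance that is almost surely finite and independent of $P$.

For a uniform symbol and a fixed channel, the equivocation is at most $2\log Q$ and stays bounded as $Q\to\infty$. By dominated convergence, its mean is $o(\log Q)$. Across blocks, each of these scalar channels is memoryless, with mutual information $(1-o(1))\log P$. There are finitely many such channels, so a single random code of rate $(1-o(1))\log P$ is reliable on all of them.

Split each file into $D$ parts, encode each part with this code, and apply the block scheme to each codeword position. The rate is $(1-o(1))(D/T)\log P$. A stored combination needs $2\log Q+O(1)$ bits, so the normalized cache size tends to $S/D$. If only single symbols are stored, a BS can instead store the corresponding parts of the file and encode them during delivery. The cache size is then at most $S/D$.

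\section{Proof of Strictness in Theorem \ref{main}}\label{app:strict}
By memory sharing, it suffices to find one point strictly below the line $4-9\mu$ with $\frac14<\mu<\frac13$. We relax some checks, and let the resulting interference share its dimensions with that of uncoded transmissions.

\subsection{Placement}
Fix a color. Let $b_0$ be the BS of this color heard by user $v$, and let $b_1,b_2,b_3$ be its other BSs. The user divides its output by $h_{v,b_0}$. Put $N=35$, and write
\[
h_{v,b_j}/h_{v,b_0}=\theta_{v,j}=\sum_{i=0}^{N-1}z_{v,j,i}\,\xi^i,\qquad j\in[3].
\]
Here $\xi$ and the $z_{v,j,i}$ with $i\ge1$ are auxiliary, and the equation defines $z_{v,j,0}$. Interpolation applies to polynomials in $(z,\xi)$. The field $\mathbb K=\mathbb Q(z,\xi)$ has the basis $1,\xi,\dots,\xi^{N-1}$ over $\mathbb F=\mathbb Q(z,\xi^N)$. For $c\in\mathbb K^\Phi$, put
\[
\lambda_{v,0}(c)=c_{b_0}+\sum_{j=1}^3\theta_{v,j}c_{b_j},\qquad \lambda_{v,j}(c)=\lambda_{v,0}(c)+c_{b_j}\quad(j\in[3]).
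\]
These four values determine $c$ on $\M_v$.

For each of the $R=2^{|\Psi|}$ sets $\mathcal U\subseteq\Psi$, let $\mathcal C_{\mathcal U}$ be the $\mathbb F$-space of vectors with $\lambda_{v,0}\in\mathbb F$ for $v\in\mathcal U$ and $\lambda_{v,0}=0$ otherwise. By Lemma \ref{extend}, its restriction to $\M_u$ has dimension $3N+1$ if $u\in\mathcal U$, and $3N$ otherwise. As in Section \ref{sec:coded}, we can choose $R(3N+\frac12)$ integer polynomial vectors in $\bigoplus_{\mathcal U}\mathcal C_{\mathcal U}$ whose restrictions to every $\M_u$ are independent over $\mathbb F$. From now on, scalars are extended from $\mathbb Q$ to $\mathbb C$.

A \emph{unit} of data is a polynomial of degree less than $n$ in $\xi^N$ and in each variable of $z$. We measure storage and time in multiples of its number of coefficients, and omit factors that tend to one as $n\to\infty$. Use $R(3N+\frac12)$ units of each file as coefficients of the chosen vectors, obtaining $(c^{\mathcal U})_{\mathcal U}$. BS $b$ stores all the $c_b^{\mathcal U}$, which takes $RN$ units. The BSs of the fixed color also store a further $R/8$ units of the file uncoded.

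\subsection{Delivery}
Let $\beta_0,\dots,\beta_3\in\mathbb Z[\xi]$ have degree less than $N$ and sum one. The substitution $\varphi:\theta_{u,j}\mapsto\theta_{u,j}-\beta_j$, $j\in[3]$, is a translation of the variables $z_{u,j,i}$. It is invertible and preserves both $\mathbb F$ and the degree bounds. If the BSs send $\varphi(c^{\mathcal U})$, then user $u$ receives $\varphi\big(\sum_{j=0}^3\beta_j\lambda_{u,j}(c^{\mathcal U})\big)$. We say that this combination is \emph{sent to $u$}. Any other user receives an element of $\mathbb F$ if it is in $\mathcal U$, and zero otherwise.

A \emph{round} lasts $N$ units of time, enough to interpolate the received polynomials. For each $\mathcal U$ there are three rounds, in which all users are served simultaneously from their requested files.
\begin{itemize}
\item In the first, $\lambda_{u,1}(c^{\mathcal U\triangle\{u\}})$ is sent to each $u$, where $\triangle$ is the symmetric difference.
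\item In the other two, $\lambda_{u,2}(c^{\mathcal U})$ and $\lambda_{u,3}(c^{\mathcal U})$ are sent to each $u$. If $u$ is the only neighbor of its BS $b_0$ outside $\mathcal U$, this BS may add an uncoded unit for $u$ in each of the two rounds. At least $R/16$ sets qualify for each $u$, and we use exactly $R/16$ of them.
\end{itemize}
In all three rounds, interference lies in $\mathbb F$ and affects only users in $\mathcal U$. So $u$ learns every $\lambda_{u,j}(c^{\mathcal U})$, except possibly for its coordinate along the basis element $1$.

If $u\in\mathcal U$, it knows $\lambda_{u,1}$ exactly and misses three coordinates. If $u\notin\mathcal U$, it knows $\lambda_{u,0}=0$ and misses one coordinate of $\lambda_{u,1}$, and two more if uncoded units were added for it. In total, it misses $\frac{3R}2+\frac R2+\frac R8=\frac{17R}8$ coordinates.

To supply a missing coordinate of $\lambda_{u,j}(c^{\mathcal U})$, send $\xi^i\lambda_{u,j}+(1-\xi^i)\lambda_{u,j'}$ to $u$, where $\lambda_{u,j'}(c^{\mathcal U})$ is known exactly. After the known terms are removed, the missing coordinate appears along $\xi^i$. All interference lies in $\mathbb F$, so one round can carry $34$ such transmissions per user, with $i=1,\dots,34$. Hence $R/16$ more rounds supply everything that is missing. Each user now recovers its coded data, and then its uncoded units by subtraction.

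Run this scheme once for each color, on separate parts of the files. On average per run,
\[
D=\big(105+\tfrac58\big)R,\qquad S=\big(35+\tfrac1{32}\big)R,\qquad T=35\big(3+\tfrac1{16}\big)R .
\]
Then $S/D=\frac{1121}{3380}\in(\frac14,\frac13)$ and $T=4D-9S-\frac R{32}$. Lemma \ref{block}, with $n$ large, gives the required point.

\section{Proof of Lemma \ref{det}}\label{app:det}
The difference $Y_v(t)-\bar Y_v(t)$ is the noise plus a function of the files and the channel, of modulus at most $\rho=1+\sum_b|h_{v,b}(t)|$. Hence
\[
I(W;Y_v|\bar Y_v)\le T\,\mathbb E\log(1+\rho^2)=O(T),
\]
and Fano's inequality gives $H(W_{r_v}|\bar Y_v)\lesssim0$.

A random Gaussian integer $Y$ has entropy at most $2\log(1+\mathbb E|Y|)+O(1)$. By the Cauchy--Schwarz inequality, the time average of $\mathbb E|\bar Y_v(t)|$ is $O(\sqrt P)$. So $H(\bar Y_v)\lesssim T\log P$ by concavity. Subtracting $I(W_{r_v};\bar Y_v)\gtrsim F$ proves (a).

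For (b), Cramer's rule expresses the first form in terms of the others with coefficients $\alpha_i$ that are ratios of minors. Given the other variables, the first is confined at each time to a known disk of radius $1+\sum_i|\alpha_i|$. It therefore suffices to show that $\mathbb E\big|\log|f|\big|<\infty$ for each minor $f$ that is not identically zero.

Such a minor is affine in each channel coefficient. The positive part of $\log|f|$ is integrable by the moment assumption. For the negative part, write $f=f_1h+f_0$, where $f_1\not\equiv0$ and neither $f_0$ nor $f_1$ involves the coefficient $h$. The bounded density gives $\mathbb E(-\log|f|)^+\le\mathbb E(-\log|f_1|)^++O(1)$. Induction on the number of variables completes the proof.

\section{Proof of Theorem \ref{conv}}\label{app:conv}
\subsection{The Piecewise Linear Bound}
Take a BS $b$ with four neighbors $u_1,\dots,u_4$. We use conditionally independent copies, as in \cite{ZY}. Given $\Omega_b$, draw four libraries $W^{(1)},\dots,W^{(4)}$ independently from the conditional law of $W$. Each is a uniform library, and all four produce the same $\Omega_b$ and the same $\bar X_b$.

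Let $\Gamma_i$ be the contents of the three caches in $\M_{u_i}\setminus\{b\}$ under library $W^{(i)}$. Let $V_i$ be the file of $W^{(i)}$ requested by $u_i$. Lemma \ref{det} and \eqref{fourth} give
\[
H(V_i|\bar X_b,\Gamma_i)\lesssim0,\qquad H(\bar X_b|\Gamma_1,V_1)\lesssim J .
\]
By the first relation, for $j=2,3,4$,
\[
H(\bar X_b|\Gamma_{[j-1]},V_{[j-1]})\gtrsim H(V_j|\Gamma_{[j]},V_{[j-1]})+H(\bar X_b|\Gamma_{[j]},V_{[j]}).
\]
Adding these inequalities yields
\begin{equation}\label{sumV}
J\gtrsim\sum_{j=2}^4H(V_j|\Gamma_{[j]},V_{[j-1]}).
\end{equation}
The $j$th term depends only on the demands of $u_1,\dots,u_j$. Choose these demands in turn, each maximizing its own term. Since $W^{(j)}$ determines $\Omega_b$, the $j$th term is then at least
\[
\tfrac1LH(W^{(j)}|\Gamma_{[j]},V_{[j-1]})\ge\tfrac1L\big(H(\Omega_b|\Gamma_{[j]})-3F\big).
\]
User $u_i$ may request any file, so $H(\Omega_b,\Gamma_i)\gtrsim LF$, and hence $H(\Omega_b|\Gamma_i)\gtrsim(1-3\mu)LF$. Conditional independence gives $I(\Omega_b;\Gamma_{[j]})\le\sum_{i\le j}I(\Omega_b;\Gamma_i)$. Therefore
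\[
H(\Omega_b|\Gamma_{[j]})\ge\sum_{i\le j}H(\Omega_b|\Gamma_i)-(j-1)H(\Omega_b)\gtrsim\big(j-(4j-1)\mu\big)LF .
\]
Each term of \eqref{sumV} is also nonnegative. Thus $1/d_m-1\ge\sum_{j=2}^4(j-(4j-1)\mu)^+-9/L$, and we let $m\to\infty$.

\subsection{The Quadratic Bound}
Consider one row of users $v=1,\dots,m$, and write $\M_v=\{b_{v-1},b_v,b'_{v-1},b'_v\}$. Fix an integer $k\ge2$. For each pair $s=(g,\ell)\in\mathbb Z_k\times\{2,\dots,L\}$, let the users $v\equiv g\pmod k$ of this row request $W_\ell$, and let all other users request $W_1$. Denote the resulting rounded inputs by $\bar X^s$. They are all computed from the same caches and the same channel sequence.

Order the pairs arbitrarily, and define
\[
a_b^s=H(\bar X_b^s|\bar X_b^{<s},W_1),\qquad \Delta_v^s=H(\bar X^s_{\M_v}|\bar X^{<s}_{\M_v},W_1).
\]
All inputs of BS $b$ are functions of its cache, and each user of the row requests each $W_\ell$, $\ell\ge2$, for some $s$. Hence
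\begin{equation}\label{totals}
\sum_sa^s_b\le\mu LF,\qquad\sum_s\Delta^s_v\gtrsim(L-1)F .
\end{equation}
We always have $\Delta_v^s\le\sum_{b\in\M_v}a_b^s$. Let $i=(v-g)\bmod k$. If $i\ne0$, then $v$ requests $W_1$, and \eqref{fourth} allows any one of the four terms to be replaced by $J$. A weighted average of the replacements at $b_{v-1}$ and at $b_v$ gives
\[
\Delta_v^s\lesssim a^s_{b'_{v-1}}+a^s_{b'_v}+\tfrac ik\,a^s_{b_{v-1}}+\big(1-\tfrac ik\big)a^s_{b_v}+J .
\]
Sum over $v$, using the unmodified bound when $i=0$. Each $a^s_{b'_v}$ has total coefficient at most $2$. Each $a^s_{b_v}$ has total coefficient at most $(1-\frac ik)+\frac{i+1}k=1+\frac1k$. Summing over $s$ and using \eqref{totals}, we obtain
\[
m(L-1)F\lesssim(m+1)\big(3+\tfrac1k\big)\mu LF+m(k-1)(L-1)J .
\]
Letting $m\to\infty$ gives
\[
\frac1d-1\ge\frac{1-3\mu-\mu/k}{k-1}.
\]
Take $k=\lceil2\mu/(1-3\mu)\rceil\ge2$. The numerator is at least $(1-3\mu)/2$ and the denominator is at most $2\mu/(1-3\mu)$, which proves the bound.

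\section{Proof of Theorem \ref{uncconv}}\label{app:uncconv}
\subsection{Arbitrary Uncoded Placement}
Choose an integer $w$ with $\mu(1+1/w)^2<1$, and consider a $w\times w$ square of users with its $(w+1)^2$ BSs. Some file occupies at most $\mu(w+1)^2F$ bits in these caches. Partition its bits according to the set $\mathcal A$ of these BSs that store them. The parts with $|\mathcal A|\ge w^2$ contain at most $\mu(1+1/w)^2F$ bits in total.

If $|\mathcal A|<w^2$, the channel vectors from $\mathcal A$ to the $w^2$ users are dependent over the field of rational functions. So the vector of some fixed user $u$ is almost surely in the span of the others. Let $u$ request the chosen file, and let all other users request a different one. Condition on the entire library except the part indexed by $\mathcal A$. The BSs of the square outside $\mathcal A$ then have known inputs. By Lemma \ref{det}, the size of this part is
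\[
\lesssim H(\bar Y_u)\lesssim\sum_{v\ne u}H(\bar Y_v)\lesssim w^2J,
\]
where $v$ runs over the square. Summing over $\mathcal A$ gives
\[
1/d_{\rm unc}-1\ge\frac{1-\mu(1+1/w)^2}{w^2\,2^{(w+1)^2}}>0 .
\]

\subsection{The Placement of \cite{CT}}
Let $q=(1-\mu)F/3$, and let all demands be distinct. Fix an interior BS row $j$. Its \emph{row subfiles} are those assigned to the two colors of this row. They are not stored in rows $j\pm1$. Let $U_i$ consist of the two row subfiles requested by users $(i,j)$ and $(i,j+1)$, and write $x_i=\bar X_{(i,j)}$. Conditioned on the entire library except $U_1,\dots,U_m$, Lemma \ref{det} gives
\[
H(U_i|x_{i-1},x_i)\lesssim0,\qquad H(x_{i-1},x_i)\lesssim2(q+J).
\]
The second bound holds because the outputs of these two users determine $x_{i-1}$ and $x_i$ in the sense of Lemma \ref{det}(b), and each output has entropy $\lesssim q+J$. Now
\[
2mq\lesssim H(x_0,\dots,x_m)\le\sum_{i=1}^mH(x_{i-1},x_i)-\sum_{i=1}^{m-1}H(x_i).
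\]
It follows that $\sum_{i=0}^mH(x_i)\lesssim2mJ+4(q+J)$.

For an interior BS $b=(i,j)$, put $f_b=H(U_i,U_{i+1}|x_{i-1},x_{i+1})$ under the same conditioning. The sum of $f_b$ over odd $i$ is at least
\[
H(U_1,\dots,U_m|x_0,x_2,\dots,x_m)\ge2mq-\sum_{i\text{ even}}H(x_i).
\]
Likewise, the sum over even $i$ is at least $2(m-2)q-\sum_{i\text{ odd}}H(x_i)$. So the average of $f_b$ over all interior BSs is
\begin{equation}\label{avg}
\gtrsim4q-2J-O\big((q+J)/m\big).
\end{equation}
The same holds for the quantity $f'_b$ defined with columns in place of rows.

Now fix an interior BS $b$. Condition on everything except the requested row subfiles along its row and the requested column subfiles along its column. Let $G$ be the rounded inputs of the eight BSs surrounding $b$. The left and right inputs depend only on the unknown row subfiles. The upper and lower inputs depend only on the unknown column subfiles. The four diagonal inputs are known.

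By independence, the row and column subfiles of the four users around $b$ have joint entropy $f_b+f'_b$ given $G$. They can be decoded from $G$ and $\bar X_b$. For any neighbor $v$ of $b$, Lemma \ref{det} therefore gives
\[
f_b+f'_b\lesssim H(\bar X_b|G)\lesssim H(\bar Y_v)\lesssim2q+J .
\]
Averaging over $b$ and using \eqref{avg}, we get $6q\lesssim5J+O((q+J)/m)$. Letting $m\to\infty$ proves \eqref{ctconv}.

\end{document}
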